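\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\OO}{\mathcal O}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\mx}{\mu_{\max}}
\newcommand{\mn}{\mu_{\min}}
\newcommand{\Lx}{L_{\max}}
\newcommand{\Ln}{L_{\min}}

\title{Stability of Frobenius direct images\\ in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a smooth projective variety of dimension $n$ in characteristic $p$. We prove that the Frobenius direct image preserves slope semistability in every rank if no Frobenius pull-back of $\Omega_X$ has a quotient of negative slope. This answers Sun's question on varieties with semistable cotangent bundle for all surfaces and threefolds, and whenever $n\leq p+1$. On an arbitrary $X$ we obtain sharp bounds for the instability of direct images and of pull-backs. The bound for pull-backs is logarithmic in the rank.

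\medskip\noindent\textbf{Keywords.} Frobenius morphism, slope stability, Bogomolov inequality
\end{abstract}

\section*{Introduction}

On a curve of genus at least two, the direct image of a stable bundle under the Frobenius morphism $F$ is stable. Lange and Pauly \cite{LP} proved this for line bundles, Mehta and Pauly \cite{MP} proved the semistable version, and Sun \cite{Sun08} proved the general case. In dimension $n$, Sun showed that $F_*W$ is semistable if $K_XH^{n-1}\geq0$ and all the products $W\otimes T^\ell(\Omega_X)$ with truncated symmetric powers are semistable. His work \cite{Sun08,Sun10} leaves the following question, in which the extra hypothesis concerns $X$ alone.

\begin{quote}
\emph{Suppose that $\Omega_X$ is semistable of positive slope. Is $F_*W$ (semi)stable for every (semi)stable sheaf $W$?}
\end{quote}

On surfaces the answer is positive for line bundles, by Kitadai and Sumihiro \cite{KS} and Sun \cite{Sun10}. Liu and Zhou \cite{LZ} extended this to rank $r$ when $p>r(r-1)^2$. Li and Yu \cite{LY} estimated the instability of $F_*W$ in higher dimension. More recently, Li, Liu, Perry and Zhao \cite{LLPZ} used Sun's filtration to control tilt slopes of Frobenius pull-backs. In this paper we give a criterion which puts no restriction on the rank, the dimension or the characteristic, and we apply it to the question above.\\

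\textbf{Notations:} Let $X$ be a smooth connected projective variety of dimension $n\geq1$ over an algebraically closed field $k$ of characteristic $p>0$, and let $F$ be the absolute Frobenius morphism. We fix an ample divisor $H$ and put $\mu(E)=c_1(E)H^{n-1}/\rk E$ for a non-zero torsion-free sheaf $E$. Stability always means slope stability.

List the slopes of the Harder--Narasimhan (HN) factors of $F^{e*}E$, each repeated according to its rank, and divide them by $p^e$. For $e\gg0$ the list does not depend on $e$. We call its members the \emph{Frobenius slopes} of $E$. The largest is $\Lx(E)$ and the smallest is $\Ln(E)$. We write $\lambda_1\geq\dots\geq\lambda_n$ for the Frobenius slopes of $\Omega_X$. With $x^+=\max(x,0)$, we set
\[
\kappa=K_XH^{n-1}=\sum_i\lambda_i,\qquad \kappa_+=\sum_i\lambda_i^+,\qquad \kappa_-=\kappa_+-\kappa .
\]
For an integer $r\geq1$ we set
\[
\theta(r)=\frac{1}{2p}\min\bigl\{\,r-1,\ (p-1)\log_pr\,\bigr\}.
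\]

\begin{theorem}\label{thm:nef}
If $\Ln(\Omega_X)\geq0$, then $F_*W$ is semistable for every semistable torsion-free sheaf $W$. If $\Ln(\Omega_X)>0$, then $F_*W$ is stable for every stable torsion-free sheaf $W$.
\end{theorem}

Here $\Omega_X$ need not be semistable. With no assumption on $X$, we have the following bounds.

\begin{theorem}\label{thm:bounds}
Let $E$ be a torsion-free sheaf of rank $r\geq1$ on $X$.
\begin{enumerate}[(a)]
\item The direct image satisfies
\begin{align*}
p\,\mx(F_*E)&\leq\mx(E)+\tfrac{p-1}{2}(\kappa+\kappa_-),\\
p\,\mn(F_*E)&\geq\mn(E)+\tfrac{p-1}{2}(\kappa-\kappa_-).
\end{align*}
\item Both $\Lx(E)-\mx(E)$ and $\mn(E)-\Ln(E)$ are at most
\[
\min\Bigl\{\frac{\kappa_+}{2},\ \theta(r)\lambda_1^+\Bigr\}.
\]
\end{enumerate}
\end{theorem}

Part (b) improves Langer's bound $\frac{r-1}{p}\lambda_1^+$ \cite[Corollary 2.5]{La04}, which extended results of Shepherd-Barron \cite{SB} and Sun \cite{Sun99}. Cases of equality are given in Remark \ref{rem:sharp}. Applying (b) to $\Omega_X$ itself, we obtain our answer to Sun's question.

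\begin{cor}\label{cor:sun}
Suppose that $\Omega_X$ is semistable of positive slope. If $n^{p-1}\leq p^p$, then $F_*$ preserves semistability. If $n^{p-1}<p^p$, then $F_*$ also preserves stability. In particular, both conclusions hold when $n\leq p+1$. In every characteristic, stability is preserved for $n\leq3$ and semistability for $n\leq4$.
\end{cor}

For surfaces there is a necessary and sufficient condition.

\begin{cor}\label{cor:surface}
If $n=2$, the following are equivalent:
\begin{enumerate}[(1)]
\item $F_*$ preserves semistability;
\item $F_*\OO_X$ is semistable;
\item $\mn(\Omega_X)\geq0$.
\end{enumerate}
\end{cor}

\textbf{The idea of the proof:} As in \cite{Sun08}, a subsheaf $V\subset F_*W$ gives subsheaves $V_\ell\subset W\otimes T^\ell(\Omega_X)$ whose sum is closed under differentiation. We add two ingredients.

The first is a full flag in $\Omega_X$, constructed on a cover of a generic curve, whose line bundle quotients have controlled degrees. The cover is separable, so $W$ stays semistable on it even if $F^*W$ is unstable.

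The second is the passage to leading monomials with respect to this flag. It breaks the $V_\ell$ into pieces $W_a\otimes L_1^{a_1}\cdots L_n^{a_n}$, where $W_a$ is a subsheaf of the pull-back of $W$. Differentiation forces the rank of $W_a$ to be non-increasing in each $a_i$. Hence each $a_i$ has mean at most $\frac{p-1}{2}$, and this bounds the slope of $V$.\\

\textbf{Organization:} Section \ref{sec:1} contains the known results that we use, the canonical filtration, and the statement of the main estimate. In Section \ref{sec:2} we construct the flags and prove Theorem \ref{thm:nef}. In Section \ref{sec:3} we prove the main estimate and deduce Theorem \ref{thm:bounds}, the two corollaries and a Bogomolov inequality.\\

\textbf{Other dimensions:} We do not settle Sun's question when $n^{p-1}>p^p$, nor its stable version when $(n,p)=(4,2)$. By Theorem \ref{thm:nef}, a counterexample would have a semistable cotangent bundle of positive slope with $\Ln(\Omega_X)\leq0$. We do not know whether such varieties exist.

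\section{Frobenius slopes and the canonical filtration}\label{sec:1}

Replacing $H$ by a multiple rescales all slopes by the same factor. So we assume that $X\subset\mathbf P^N$ and that $H$ is the hyperplane class.

\subsection{Known results on slopes}

The HN filtration of a bundle on a smooth projective curve is compatible with extension of the ground field and with pull-back by finite separable morphisms. Thus a separable cover multiplies $\mx$, $\mn$ and all Frobenius slopes by its degree. A sheaf is \emph{strongly semistable} if all its Frobenius pull-backs are semistable.

\begin{theorem}[{\cite[Theorems 2.7 and 5.1]{La04}}]\label{thm:langer}
Let $E$ be torsion-free of rank $r$. For $e\gg0$, the HN factors of $F^{e*}E$ are strongly semistable. If $n\geq2$ and $\Delta(E)=2rc_2(E)-(r-1)c_1(E)^2$, then
\[
H^n\cdot\Delta(E)H^{n-2}+r^2\bigl(\Lx(E)-\mu(E)\bigr)\bigl(\mu(E)-\Ln(E)\bigr)\geq0 .
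\]
\end{theorem}

Throughout, $m$ is a power of $2$. Let $U=H^0(\mathbf P^N,\OO(m))$, let $S$ be the affine space $U^{n-1}$, and put
\[
Z=\{(x,f_1,\dots,f_{n-1})\in X\times S\mid f_1(x)=\dots=f_{n-1}(x)=0\}.
\]
The geometric generic fibre $C_m$ of $Z\to S$ is a smooth connected curve; for $n=1$ it is $X$. Its generic point maps to the generic point of $X$, and its image avoids all closed subsets of codimension at least two. So a torsion-free sheaf $E$ on $X$ restricts to a bundle on $C_m$ of slope $m^{n-1}\mu(E)$.

\begin{theorem}[Mehta--Ramanathan \cite{MR}]\label{thm:MR}
If $E$ is a semistable torsion-free sheaf on $X$, then $E|_{C_m}$ is semistable for $m\gg0$.
\end{theorem}

We also use Cartier descent \cite[Theorem 5.1]{Ka}. On a smooth $k$-variety, $F^*G$ has a canonical connection, and every subsheaf preserved by it is of the form $F^*G'$ with $G'\subset G$.

\subsection{The canonical filtration}

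Fix $q=p^e$ with $e\geq1$. For a bundle or a vector space $G$ of rank $n$, let $T(G)=\bigoplus_\ell T^\ell(G)$ be the quotient of $\operatorname{Sym}G$ by the ideal generated by the $q$-th powers of the local sections of $G$. A basis $t_1,\dots,t_n$ of $G$ gives a basis of $T(G)$ consisting of the monomials
\[
t^a,\qquad a\in B:=\{0,\dots,q-1\}^n .
\]
We put $|a|=\sum_ia_i$. For $b\in B$, define a linear operator on $T(G)$ by
\[
\partial^{[b]}t^a=\binom ab t^{a-b},\qquad \binom ab=\prod_i\binom{a_i}{b_i}.
\]
These operators are the coefficients of the algebra map $T(G)\to T(G)\otimes T(G)$ which sends $t\in G$ to $t\otimes1+1\otimes t$. Their linear span is therefore independent of the basis. We call a subspace of $W\otimes T(G)$ \emph{closed under differentiation} if all the operators $1\otimes\partial^{[b]}$ preserve it. This property is preserved by field extension.

For $e=1$, the next lemma is the canonical filtration of \cite{JRXY,Sun08,KS}.

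\begin{lemma}\label{lem:canonical}
Let $W$ be torsion-free and let $V\subset F^e_*W$ be a subsheaf. Then $F^{e*}V$ has a filtration with quotients $V_\ell\subset W\otimes T^\ell(\Omega_X)$, and the generic fibre of $\bigoplus_\ell V_\ell$ is closed under differentiation. If $V=F^e_*W$, then $V_\ell=W\otimes T^\ell(\Omega_X)$.
\end{lemma}

\begin{proof}
Let $Y$ be the fibre product of $F^e\colon X\to X$ with itself, and let $I$ be the ideal of the diagonal in $Y$. For local coordinates $x_i$ on $X$, put $t_i=x_i\otimes1-1\otimes x_i$. With respect to either projection we have, locally,
\[
\OO_Y=\OO_X[t_1,\dots,t_n]/(t_1^q,\dots,t_n^q).
\]
Hence $I^\ell/I^{\ell+1}=T^\ell(\Omega_X)$. By flat base change, $F^{e*}F^e_*W=\mathrm{pr}_{1*}\mathrm{pr}_2^*W$. Its $I$-adic filtration has quotients $W\otimes T^\ell(\Omega_X)$. Since $F$ is flat, $F^{e*}V$ is a subsheaf, and we give it the induced filtration.

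Let $K=k(X)$. The generic fibre of $F^{e*}V$ is
\[
K\otimes_{K^q}V_K\subset K\otimes_{K^q}W_K .
\]
The monomials $x^a$ with $a\in B$ form a basis of $K$ over $K^q$. Let $D_b\colon K\to K$ be the $K^q$-linear map with $D_bx^a=\binom abx^{a-b}$. Then $D_b\otimes1$ preserves $K\otimes_{K^q}V_K$. Each element of $K\otimes_{K^q}W_K$ is uniquely a sum $\sum_at^a(1\otimes w_a)$, and the binomial theorem gives
\[
(D_b\otimes1)\sum_at^a(1\otimes w_a)=\sum_a\binom ab t^{a-b}(1\otimes w_a).
\]
So $D_b\otimes1$ lowers the filtration by $|b|$ and induces $1\otimes\partial^{[b]}$ on the associated graded space. It follows that $1\otimes\partial^{[b]}$ maps $(V_\ell)_K$ into $(V_{\ell-|b|})_K$.
\end{proof}

We can now state the main estimate.

\begin{theorem}\label{thm:main}
Let $W$ be torsion-free, and let $V\subset F^e_*W$ have rank $r\geq1$. Then
\[
q\,\mu(V)\leq\mx(W)+\min\Bigl\{\frac{q-1}{2}\,\kappa_+,\ q\,\theta(r)\lambda_1^+\Bigr\}.
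\]
\end{theorem}

\section{The case $\Ln(\Omega_X)\geq0$}\label{sec:2}

We first check that Frobenius slopes are asymptotically preserved by restriction to $C_m$. The argument applies the second fundamental form estimate of \cite{SB,Sun99} on the universal family; compare \cite{La10}.

\begin{lemma}\label{lem:restrict}
If $E$ is strongly semistable on $X$, then $\Lx(E|_{C_m})/m^{n-1}$ and $\Ln(E|_{C_m})/m^{n-1}$ tend to $\mu(E)$ as $m\to\infty$.
\end{lemma}

\begin{proof}
We may assume $n\geq2$. We work on the generic fibre $C$ of $Z\to S$, before passing to the algebraic closure. Put $\delta=\deg\OO_C(1)=m^{n-1}H^n$.

The variety $Z$ is the total space of $M^{\oplus(n-1)}$ over $X$, where $M=\ker(U\otimes\OO_X\to\OO_X(m))$. So $\Omega_Z$ is an extension of pull-backs of $\Omega_X$ and $M^\vee$. The relations among the monomials of degree $m$ are generated by linear ones, hence $M(1)$ is globally generated. Choose $c\geq1$, independent of $m$, such that $T_X(c)$ is globally generated. Then $\Omega_X$ and $M^\vee$ both embed in direct sums of copies of $\OO_X(c)$. For every non-zero bundle $G$ on $C$ we get
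\[
\mx(G\otimes\Omega_Z|_C)\leq\mx(G)+c\delta .
\]

Let $G$ be semistable of rank $r$ on $C$, and let $G_i$ be a non-zero proper step in the HN filtration of $F^*G$. It does not descend to a subsheaf of $G$. By Cartier descent on $Z$, the canonical connection therefore gives a non-zero $\OO_C$-linear map
\[
G_i\longrightarrow(F^*G/G_i)\otimes\Omega_Z|_C .
\]
Thus consecutive HN slopes of $F^*G$ differ by at most $c\delta$. Applying this to the HN factors of an arbitrary bundle $G$ of rank $r$, we obtain
\[
\mx(F^*G)\leq p\,\mx(G)+(r-1)c\delta .
\]
Iteration gives $\Lx(G)\leq\mx(G)+(r-1)c\delta/(p-1)$.

Fix $j$, and take $G=F^{j*}E|_C$. By Theorem \ref{thm:MR} it is semistable for $m\gg0$. For such $m$,
\[
0\leq\frac{\Lx(E|_{C_m})}{m^{n-1}}-\mu(E)\leq\frac{(\rk E-1)\,c\,H^n}{p^j(p-1)} .
\]
As $j$ is arbitrary, the assertion on $\Lx$ follows. For $\Ln$, apply it to $E^\vee$.
\end{proof}

The next lemma is a variant of the construction of Lange and Stuhler \cite{LS}, with ramification allowed.

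\begin{lemma}\label{lem:cover}
Let $G$ be a bundle of rank $r$ on a smooth projective curve $C$ over an algebraically closed field of characteristic $p$. If $\Ln(G)>0$, there is a finite separable cover $\pi\colon C'\to C$ such that $\pi^*G$ has a full flag of subbundles whose line bundle quotients have non-negative degree.
\end{lemma}

\begin{proof}
Since $G^\vee$ is an iterated extension of line bundles, $\mn(G^\vee\otimes F^{j*}G)$ tends to infinity with $j$. Choose $j\geq1$ for which this bundle is globally generated. Then there is a map $A\colon G\to F^{j*}G$ which is generically an isomorphism. Put $u=p^j$. In the total space of $G$, consider the equation $F^{j*}y=Ay$. In a local frame it reads
\[
y_i^{u}=\sum_hA_{ih}y_h,\qquad 1\leq i\leq r .
\]
It defines a finite flat scheme of degree $u^r$ over $C$, which is \'etale wherever $A$ is invertible. Hence there are $u^r$ distinct solutions over the function field of some finite separable cover $C'$. By finiteness they are regular sections of $\pi^*G$.

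Suppose that they span a subspace of dimension $s$ in the generic fibre. Choose $s$ of the $y_i$ which are coordinates on this subspace. They satisfy a system of the same form in $s$ unknowns, and such a system has at most $u^s$ solutions. Therefore $s=r$.

Choose $r$ generically independent solutions, and take the saturations of their successive spans. Each quotient of the resulting flag has a non-zero section.
\end{proof}

By a \emph{test curve} we mean a composite $f\colon C'\xrightarrow{\pi}C_m\to X$, where $C'$ is smooth and connected and $\pi$ is finite and separable, together with a full flag of subbundles of $f^*\Omega_X$. We denote the quotients of the flag by $L_1,\dots,L_n$. For a bundle $G$ on $C'$, put
\[
d(G)=\frac{\deg G}{m^{n-1}\deg\pi},\qquad\text{and let}\quad l_i=d(L_i).
\]
Then $d(f^*E)=c_1(E)H^{n-1}$ for torsion-free $E$, and $\sum_il_i=\kappa$. The test curve is \emph{adapted to $W$} if
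\[
d(G)\leq\mx(W)\rk G\qquad\text{for all }G\subset f^*W .
\]
By Theorem \ref{thm:MR} for the HN factors of $W$, and by separability of $\pi$, every test curve with $m\gg0$ is adapted to $W$.

\begin{prop}\label{prop:flag}
Let $W$ be torsion-free and $\epsilon>0$. For each of the following conditions there is a test curve adapted to $W$ which satisfies it:
\begin{enumerate}[(i)]
\item $l_i\geq\lambda_n-\epsilon$ for all $i$;
\item $l_i\leq\lambda_1+\epsilon$ for all $i$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:restrict} to the HN factors of a high Frobenius pull-back of $\Omega_X$. For $m\gg0$ we get
\[
\Ln(\Omega_X|_{C_m})\geq m^{n-1}(\lambda_n-\epsilon/2).
\]
Let $G$ be the pull-back of $\Omega_X$ to a separable cover of $C_m$ of degree greater than $2/\epsilon$. Choose a line bundle $R$ on this cover with
\[
\Ln(G)-1\leq\deg R<\Ln(G).
\]
Lemma \ref{lem:cover}, applied to $G\otimes R^{-1}$, gives a flag satisfying (i). For (ii), apply the same argument to $T_X$ and take the dual flag.
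\end{proof}

We identify $B$ with $\{0,\dots,p-1\}^{ne}$ by writing each $a_i$ in base $p$. We write $a'\preceq a$ if every digit of $a'$ is at most the corresponding digit of $a$. By Lucas' theorem, this is equivalent to $\binom a{a'}\neq0$ in $k$. The monotonicity in the next proposition is analogous to the $p$-adic criterion for the orders of a linear series \cite{SV}.

\begin{prop}\label{prop:degree}
Let $W$ be torsion-free, let $V\subset F^e_*W$ have rank $r\geq1$, and let $f$ be a test curve. There are subsheaves $W_a\subset f^*W$, for $a\in B$, with $W_0=f^*V_0$, whose ranks $r_a$ satisfy
\[
\sum_ar_a=r,\qquad r_a\leq r_{a'}\ \text{ for }a'\preceq a,
\]
and such that
\begin{equation}\label{eq:degree}
q\,r\,\mu(V)=\sum_ad(W_a)+\sum_{i=1}^nl_i\sum_ar_aa_i .
\end{equation}
\end{prop}

\begin{proof}
Choose a local frame $t_1,\dots,t_n$ of $f^*\Omega_X$ such that $t_1,\dots,t_i$ span the $i$-th step of the flag. Order the exponents of a given degree lexicographically, comparing $a_n$ first, then $a_{n-1}$, and so on. Two such frames differ by a triangular matrix. Hence the span of the monomials of degree $|a|$ which are at most $t^a$ does not depend on the frame. We obtain a filtration of $T^\ell(f^*\Omega_X)$ by subbundles, with quotients
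\[
L^a=L_1^{a_1}\otimes\dots\otimes L_n^{a_n},\qquad a\in B,\quad |a|=\ell .
\]
The map $f^*V_\ell\to f^*W\otimes T^\ell(f^*\Omega_X)$ is a generically injective map of bundles, so it is injective. The induced filtration of $f^*V_\ell$ has quotients $W_a\otimes L^a$ with $W_a\subset f^*W$. Summing ranks and degrees, and using Lemma \ref{lem:canonical}, gives $\sum r_a=r$ and \eqref{eq:degree}.

The generic fibre of $W_a$ consists of the vectors $w$ for which the generic fibre of $f^*V_{|a|}$ contains an element
\[
v=w\otimes t^a+(\text{terms with smaller monomials}).
\]
Let $a'\preceq a$ and $b=a-a'$. Subtracting $b$ preserves the lexicographic order, so
\[
(1\otimes\partial^{[b]})v=\binom a{a'}w\otimes t^{a'}+(\text{terms with smaller monomials}).
\]
By Lemma \ref{lem:canonical}, this lies in the generic fibre of $f^*V_{|a'|}$. The binomial coefficient is non-zero. Hence $W_a\subset W_{a'}$ generically.
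\end{proof}

For $V=F^e_*W$ every $W_a$ equals $f^*W$, and \eqref{eq:degree} recovers the Riemann--Roch formula
\begin{equation}\label{eq:RR}
q\,\mu(F^e_*W)=\mu(W)+\frac{q-1}{2}\,\kappa .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:nef}]
Take $e=1$. Let $W$ be semistable, and let $V\subset F_*W$ have rank $r$ with $0<r<p^n\rk W$. Choose a test curve as in Proposition \ref{prop:flag}(i), and put
\[
D_i=\sum_ar_a\Bigl(\frac{p-1}{2}-a_i\Bigr).
\]
The rank $r_a$ is non-increasing in $a_i$. Pairing $a_i$ with $p-1-a_i$ shows that $D_i\geq0$, with equality only if $r_a$ is independent of $a_i$. Clearly $D_i\leq r(p-1)/2$. By \eqref{eq:degree} and \eqref{eq:RR},
\begin{equation}\label{eq:defect}
p\,r\bigl(\mu(F_*W)-\mu(V)\bigr)=\sum_a\bigl(r_a\mu(W)-d(W_a)\bigr)+\sum_il_iD_i .
\end{equation}
Every term of the first sum is non-negative, because the curve is adapted to $W$.

If $\lambda_n\geq0$, the second sum is at least $-\epsilon nr(p-1)/2$. Letting $\epsilon\to0$, we get $\mu(V)\leq\mu(F_*W)$.

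Now suppose that $\lambda_n>0$ and that $W$ is stable. Take $\epsilon=\lambda_n/2$, so that all $l_i$ are positive. If some $D_i$ is positive, then so is \eqref{eq:defect}. Otherwise $r_a$ is constant, and $\rk V_0=r/p^n$ lies strictly between $0$ and $\rk W$. Then $\mu(V_0)<\mu(W)$, and the term $a=0$ in the first sum is positive. In both cases $\mu(V)<\mu(F_*W)$.
\end{proof}

\section{The general case}\label{sec:3}

When $\Omega_X$ has Frobenius slopes of both signs, Proposition \ref{prop:flag} gives too little control of $\sum l_i^+$. We construct a third kind of flag by first enlarging the bundle.

For a bundle $G$ on a curve, let $P(G)$ be the sum of its positive Frobenius slopes. Equivalently, $P(G)$ is the maximum of $\deg(A)/p^j$ over all $j\geq0$ and all subsheaves $A\subset F^{j*}G$, including $A=0$. In this maximum we may restrict to large $j$. It follows that $P$ is subadditive in extensions, and that
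\[
\deg G\leq P(G)\leq\rk G\cdot\Lx(G)^+ .
\]

\begin{lemma}\label{lem:modify}
Let $G$ be a bundle on a curve as in Lemma \ref{lem:cover}. There is a bundle $G'\supset G$ of the same rank with $\Ln(G')>0$ and $\deg G'\leq P(G)+\rk G$.
\end{lemma}

\begin{proof}
Suppose that $\Ln(G)\leq-1$. We construct $G_1\supset G$ of colength one with $P(G_1)=P(G)$.

Choose $j_0$ such that the HN factors of $F^{j_0*}G$ are strongly semistable. For $j\geq j_0$, write
\[
0\to N_j\to F^{j*}G\to Q_j\to0,
\]
where $Q_j$ is the last HN factor. These sequences are the Frobenius pull-backs of the one for $j_0$, and $\mu(Q_j)\leq-p^j$. Fix a point $x$ with uniformizer $z$. Choose a local section $v$ of $G$ such that $F^{j_0*}v$ has non-zero image in the fibre of $Q_{j_0}$ at $x$; some member of any local frame will do. Let $G_1$ equal $G$ away from $x$, and equal $G+\OO\,v/z$ near $x$.

A local frame of $N_j$ together with $F^{j*}v$ extends to a frame of $F^{j*}G$. Dividing $F^{j*}v$ by $z^{p^j}$ turns it into a frame of $F^{j*}G_1$. So $N_j$ is saturated in $F^{j*}G_1$.

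Let $A\subset F^{j*}G_1$, and put $A_0=A\cap F^{j*}G$. If $A_0\subset N_j$, then $A\subset N_j$, and hence $\deg A\leq p^jP(G)$. Otherwise $A_0$ has a non-zero image in $Q_j$, which has degree at most $-p^j$. Since $A/A_0$ has length at most $p^j$, we get
\[
\deg A\leq\deg A_0+p^j\leq\deg(A_0\cap N_j)\leq p^jP(G).
\]
Thus $P(G_1)=P(G)$.

Each such step raises the degree by one, and the degree is bounded by $P(G)$. After finitely many steps we reach a bundle $G''\supset G$ with $\Ln(G'')>-1$ and $\deg G''\leq P(G)$. Take $G'=G''(x)$ for any point $x$.
\end{proof}

\begin{prop}\label{prop:flag2}
For every torsion-free $W$ and every $\epsilon>0$, there is a test curve adapted to $W$ with $\sum_il_i^+\leq\kappa_++\epsilon$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:restrict} and subadditivity, for $m\gg0$ we have
\[
P(\Omega_X|_{C_m})\leq m^{n-1}(\kappa_++\epsilon/2).
\]
Let $G$ be the pull-back of $\Omega_X$ to a separable cover of $C_m$ of degree greater than $2n/\epsilon$. Take $G'\supset G$ as in Lemma \ref{lem:modify}, and apply Lemma \ref{lem:cover} to $G'$. The quotients $L_i'$ of the resulting flag satisfy $d(L_i')\geq0$ and $\sum_id(L_i')\leq\kappa_++\epsilon$. Intersect this flag with the pull-back of $G$. The new quotients satisfy $L_i\subset L_i'$, so $l_i^+\leq d(L_i')$.
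\end{proof}

The dependence on the rank comes from a standard entropy estimate. Call $A\subset\{0,\dots,p-1\}^h$ a \emph{down-set} if it is closed under decreasing any coordinate.

\begin{lemma}\label{lem:entropy}
Let $A$ be a non-empty down-set. The mean of each coordinate on $A$ is at most $\frac{p-1}{2}$. The mean of the sum of the coordinates is at most $p\,\theta(\#A)$.
\end{lemma}

\begin{proof}
The set $A$ meets each coordinate line in an initial segment. This proves the first assertion.

List the elements of $A$ in order of increasing coordinate sum. An element with sum $s$ lies above at least $s$ other elements of $A$, so the $j$-th element has sum at most $j-1$. The mean sum is therefore at most $(\#A-1)/2$.

It remains to prove the bound $\frac{p-1}{2}\log_p\#A$. We use induction on $h$, the case $h=0$ being trivial. Let $A_j$ be the slice on which the last coordinate is $j$, and put $\rho_j=\#A_j/\#A$. Then $\rho_0\geq\dots\geq\rho_{p-1}$. We claim that
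\begin{equation}\label{eq:entropy}
\sum_jj\rho_j\leq-\frac{p-1}{2}\sum_j\rho_j\log_p\rho_j ,
\end{equation}
where terms with $\rho_j=0$ are omitted. The distribution $\rho$ is a convex combination of the uniform distributions on $\{0,\dots,s-1\}$, for $1\leq s\leq p$. The right side of \eqref{eq:entropy} is concave in $\rho$, so it suffices to check these distributions. For them the claim reads $s-1\leq(p-1)\log_ps$. This holds at $s=1$ and $s=p$, hence on $[1,p]$ by concavity.

By induction and \eqref{eq:entropy}, the mean sum on $A$ is at most
\[
\sum_j\rho_j\Bigl(j+\frac{p-1}{2}\log_p\#A_j\Bigr)\leq\frac{p-1}{2}\log_p\#A .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take any test curve adapted to $W$, and put $\bar a_i=\frac1r\sum_ar_aa_i\geq0$. By \eqref{eq:degree},
\begin{equation}\label{eq:mean}
q\,\mu(V)\leq\mx(W)+\sum_il_i\bar a_i .
\end{equation}
The function $a\mapsto r_a$ is the sum of the indicator functions of the sets $\{a\mid r_a\geq j\}$, for $j\geq1$. By Proposition \ref{prop:degree}, these are down-sets in $\{0,\dots,p-1\}^{ne}$, each with at most $r$ elements. We apply Lemma \ref{lem:entropy} to each of them.

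Every digit has mean at most $\frac{p-1}{2}$, so
\[
\bar a_i\leq\frac{p-1}{2}(1+p+\dots+p^{e-1})=\frac{q-1}{2}.
\]
For a test curve as in Proposition \ref{prop:flag2}, the sum in \eqref{eq:mean} is therefore at most $\frac{q-1}{2}(\kappa_++\epsilon)$.

Next, $|a|$ is at most $p^{e-1}$ times the sum of the digits of $a$. As $\theta$ is increasing, we get $\sum_i\bar a_i\leq q\,\theta(r)$. For a test curve as in Proposition \ref{prop:flag}(ii), the sum in \eqref{eq:mean} is therefore at most $q\,\theta(r)(\lambda_1^++\epsilon)$. Letting $\epsilon\to0$ gives both bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
The first inequality in (a) follows from Theorem \ref{thm:main} with $e=1$. For the second, apply the first to $E^\vee\otimes\omega_X^{1-p}$ and use the duality
\[
(F_*E)^\vee\cong F_*(E^\vee\otimes\omega_X^{1-p}).
\]

For (b), let $Q$ be the last HN factor of $F^{e*}E$. The adjoint map $E\to F^e_*Q$ is non-zero. Its image $V$ has rank at most $r$ and slope at least $\mn(E)$. Theorem \ref{thm:main} gives
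\[
\mn(E)\leq\mu(V)\leq\frac{\mn(F^{e*}E)}{p^e}+\min\Bigl\{\frac{\kappa_+}{2},\ \theta(r)\lambda_1^+\Bigr\}.
\]
Taking $e\gg0$ bounds $\mn(E)-\Ln(E)$. Replacing $E$ by $E^\vee$ bounds $\Lx(E)-\mx(E)$.
\end{proof}

\begin{rem}\label{rem:sharp}
The bounds are sharp in the following cases. Let $C$ be a curve of genus at least two, and give each product below a polarization of equal degree on all factors.

On $C^j\times(\mathbf P^1)^{n-j}$, the subsheaf $F_*\OO_{C^j}\boxtimes\OO$ of $F_*\OO$ has slope $\frac{p-1}{2p}\kappa_+$. So the first inequality in (a) is an equality for $E=\OO$.

On $C^n$, all the $\lambda_i$ are equal. For $j\leq n$, let $E$ be the pull-back of $F_*\OO_{C^j}$. It is semistable, because it is semistable on the coordinate curves and $H^{n-1}$ is numerically a positive combination of these. It has rank $p^j$ and slope $\theta(p^j)\lambda_1$, and $F^*E$ surjects onto $\OO$. Thus the logarithmic bound in (b) is attained in every rank $p^j$.

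On any $X$ with $\lambda_n\geq0$, the bundle $F^e_*\OO_X$ is semistable of slope $\frac{q-1}{2q}\kappa$ and has $\Ln\leq0$. So $\kappa_+/2$ is the best bound independent of the rank on every such variety.
\end{rem}

\begin{proof}[Proof of Corollary \ref{cor:sun}]
Put $\mu=\mu(\Omega_X)$, so that $\lambda_1\geq\mu>0$. Theorem \ref{thm:bounds}(b) for $E=\Omega_X$ gives
\[
\lambda_1-\mu\leq\theta(n)\lambda_1,\qquad \mu-\lambda_n\leq\theta(n)\lambda_1 .
\]
Adding these inequalities, we find
\[
\lambda_n\geq\bigl(1-2\theta(n)\bigr)\lambda_1\geq\Bigl(1-\frac{p-1}{p}\log_pn\Bigr)\lambda_1 .
\]
The right side is non-negative if $n^{p-1}\leq p^p$, and positive if $n^{p-1}<p^p$. So Theorem \ref{thm:nef} applies.

For $p\geq3$ we have $(1+1/p)^{p-1}<3\leq p$, and hence $(p+1)^{p-1}<p^p$. For $p=2$, the two conditions read $n\leq4$ and $n\leq3$. This gives the remaining assertions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:surface}]
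Assume (3). If $\Omega_X$ is unstable, its HN factors have rank one and are strongly semistable, so $\lambda_2=\mn(\Omega_X)\geq0$. If $\Omega_X$ is semistable, then $\lambda_1\geq0$, and the preceding computation gives $\lambda_2\geq(1-1/p)\lambda_1\geq0$. Theorem \ref{thm:nef} now gives (1), and (1) clearly implies (2).

Suppose that (3) fails. If $\kappa<0$, then $\OO_X$ destabilizes $F_*\OO_X$ by \eqref{eq:RR}. If $\kappa\geq0$, then $T_X$ has a saturated subsheaf $\mathcal G$ of rank one and positive degree, and $T_X/\mathcal G$ has negative degree. The $p$-th power of vector fields defines an $\OO_X$-linear map $F^*\mathcal G\to T_X/\mathcal G$, which must vanish. So $\mathcal G$ is a $p$-closed foliation.

Let $V\subset F_*\OO_X$ be the sheaf of functions killed by $\mathcal G$, and let $\mathcal N=(T_X/\mathcal G)^\vee\subset\Omega_X$. Outside a finite set, $\mathcal G$ is a subbundle, and there are formal coordinates $x,y$ in which $V$ is $k[[x,y^p]]$; see \cite{RS}. At such a point $1,x,\dots,x^{p-1}$ is a basis of $V$, and $dx$ generates $\mathcal N$. Hence, outside a finite set, the sheaves of Lemma \ref{lem:canonical} are $V_\ell=\mathcal N^{\ell}$ for $0\leq\ell<p$. Therefore
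\[
p\,\mu(V)=\frac{p-1}{2}\bigl(\kappa+\mu(\mathcal G)\bigr)>p\,\mu(F_*\OO_X),
\]
and (2) fails.
\end{proof}

Finally, Theorem \ref{thm:bounds}(b) and Theorem \ref{thm:langer} together give an explicit Bogomolov inequality. Correction terms of order $r^2$ were obtained by a different method by Koseki \cite{Ko}.

\begin{cor}
Let $n\geq2$. Every semistable torsion-free sheaf $E$ of rank $r$ on $X$ satisfies
\[
H^n\cdot\Delta(E)H^{n-2}\geq-r^2\min\Bigl\{\frac{\kappa_+}{2},\ \theta(r)\lambda_1^+\Bigr\}^2 .
\]
If $\Ln(\Omega_X)\geq0$, the right side is at least $-\frac{r^2}{4}(K_XH^{n-1})^2$.
\end{cor}

\begin{thebibliography}{99}

\bibitem{JRXY} K.~Joshi, S.~Ramanan, E.~Z.~Xia and J.-K.~Yu. On vector bundles destabilized by Frobenius pull-back. \emph{Compos. Math.} 142 (2006).

\bibitem{Ka} N.~Katz. Nilpotent connections and the monodromy theorem: applications of a result of Turrittin. \emph{Publ. Math. IH\'ES} 39 (1970).

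\bibitem{KS} Y.~Kitadai and H.~Sumihiro. Canonical filtrations and stability of direct images by Frobenius morphisms. \emph{Tohoku Math. J.} 60 (2008).

\bibitem{Ko} N.~Koseki. On the Bogomolov--Gieseker inequality in positive characteristic. \emph{Int. Math. Res. Not.} (2023).

\bibitem{LP} H.~Lange and C.~Pauly. On Frobenius-destabilized rank-2 vector bundles over curves. \emph{Comment. Math. Helv.} 83 (2008).

\bibitem{LS} H.~Lange and U.~Stuhler. Vektorb\"undel auf Kurven und Darstellungen der algebraischen Fundamentalgruppe. \emph{Math. Z.} 156 (1977).

\bibitem{La04} A.~Langer. Semistable sheaves in positive characteristic. \emph{Ann. of Math.} 159 (2004).

\bibitem{La10} A.~Langer. A note on restriction theorems for semistable sheaves. \emph{Math. Res. Lett.} 17 (2010).

\bibitem{LLPZ} C.~Li, Z.~Liu, A.~Perry and X.~Zhao. Generalized Bogomolov--Gieseker inequalities via Frobenius. arXiv:2610.18595.

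\bibitem{LY} L.~Li and F.~Yu. Instability of truncated symmetric powers of sheaves. \emph{J. Algebra} 386 (2013).

\bibitem{LZ} C.~Liu and M.~Zhou. Stability of Frobenius direct images over surfaces. \emph{Math. Z.} 280 (2015).

\bibitem{MP} V.~B.~Mehta and C.~Pauly. Semistability of Frobenius direct images over curves. \emph{Bull. Soc. Math. France} 135 (2007).

\bibitem{MR} V.~B.~Mehta and A.~Ramanathan. Semistable sheaves on projective varieties and their restriction to curves. \emph{Math. Ann.} 258 (1982).

\bibitem{RS} A.~N.~Rudakov and I.~R.~Shafarevich. Inseparable morphisms of algebraic surfaces. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 40 (1976).

\bibitem{SB} N.~I.~Shepherd-Barron. Semi-stability and reduction mod $p$. \emph{Topology} 37 (1998).

\bibitem{SV} K.-O.~St\"ohr and J.~F.~Voloch. Weierstrass points and curves over finite fields. \emph{Proc. London Math. Soc.} 52 (1986).

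\bibitem{Sun99} X.~Sun. Remarks on semistability of $G$-bundles in positive characteristic. \emph{Compos. Math.} 119 (1999).

\bibitem{Sun08} X.~Sun. Direct images of bundles under Frobenius morphism. \emph{Invent. Math.} 173 (2008).

\bibitem{Sun10} X.~Sun. Frobenius morphism and semi-stable bundles. \emph{Adv. Stud. Pure Math.} 60 (2010).

\end{thebibliography}

\end{document}
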